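\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\II}[1]{\llbracket #1\rrbracket}
\newcommand{\ua}{{\Uparrow}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cL}{\mathcal L}
\newcommand{\sS}{\mathsf S}
\newcommand{\sN}{\mathsf N}
\newcommand{\eps}{\varepsilon}

\title{Geometric RSK invariance of polymer partition functions\\ with arbitrary endpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Corwin showed that partition functions of non-intersecting paths which cross a rectangle from bottom to top can be computed in the geometric RSK image of the weights. We remove the restriction on the endpoints. For endpoints on all four sides, and for point-to-point partition functions in the bulk, we give explicit subtraction-free formulas using paths which move left and right through the geometric RSK line ensemble. For completely arbitrary endpoints we prove that a formula of the same form exists.
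\end{abstract}

\section{Introduction}

The {\it geometric RSK (gRSK) correspondence} \cite{Kir,NY,COSZ,OSZ} turns a rectangular array of positive weights into a pair of tableaux. Glued along their common shape, these form a {\it line ensemble}, which records the partition functions of non-intersecting paths leaving one corner of the rectangle.

Paths with other starting points can also be found in the line ensemble. Corwin \cite[Theorem 2.4]{Cor} proved that a multipath partition function from the bottom side to the top side equals a multipath partition function in one of the two tableaux. This identity is often called the {\it RSK isometry}. It has precursors in \cite{NY,BBO} and another proof in \cite{Dau}. Its zero-temperature, semi-discrete form is the basis of the construction of the directed landscape in \cite{DOV}.

Later work has reached some other endpoints. Dauvergne and Vir\'ag \cite[Theorem 1.21]{DV} obtain the two halves of the Airy sheet from single paths which cross the Airy line ensemble in opposite directions. Dauvergne and Zhang \cite{DZ} treat several paths, all starting on the same side of the origin. Most recently, Dauvergne and Syed \cite{DS} found a {\it down-the-middle} isometry for multipaths from the bottom side to the right side, in terms of the geometric Burge correspondence. In each of these formulas the paths start on a single side of the rectangle and end on its boundary. Since gRSK is a bijection, it is natural to ask whether every partition function has such a formula.

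\smallskip
We show that it does, up to one explicit factor for each endpoint. Let us describe the result, postponing full definitions to Section \ref{sec:bdry}. For tuples $U=(u_1,\dots,u_k)$ and $V=(v_1,\dots,v_k)$ of points in the rectangle, $D[U\to V]$ is the partition function of disjoint up-right paths joining each $u_r$ to $v_r$. We call $(U,V)$ an endpoint pair if such paths exist. We encode the line ensemble by a planar graph $\cL$, the {\it ladder}, whose edge weights are ratios of entries of the line ensemble. A starting point on the bottom side launches a path which moves up and right in $\cL$. A starting point on the left side launches a path which moves up and left. Paths of the same kind must be disjoint. Paths of different kinds may cross, subject to a connectivity condition which we call being {\it unlinked}. The total weight of these configurations is written $\cL[\ua U\to V]$.

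\begin{thm}[Theorems \ref{thm:bdry}, \ref{thm:bulk} and \ref{thm:all}]\label{thm:intro}
Let $(U,V)$ be any endpoint pair.
\begin{enumerate}
\item If $U$ lies in the union of the left and bottom sides, and $V$ in the union of the top and right sides, then $D[U\to V]=\cL[\ua U\to V]$.
\item For any two points $u\le v$ there is an explicit set $\Omega(u,v)$ of unlinked configurations with
\[
D[u\to v]=\frac{1}{\sS(u)\,\sN(v)}\sum_{\omega\in\Omega(u,v)}\wt(\omega).
\]
Here $\sS(u)$ and $\sN(v)$ are explicit partition functions of disjoint paths in $\cL$.
\item In general there is a set $\Omega(U,V)\subseteq\prod_r\Omega(u_r,v_r)$, not depending on the weights, with
\[
D[U\to V]=\sum_{(\omega_1,\dots,\omega_k)\in\Omega(U,V)}\ \prod_{r=1}^k\frac{\wt(\omega_r)}{\sS(u_r)\,\sN(v_r)}.
\]
\end{enumerate}
\end{thm}

Corwin's theorem is the case of (1) with $U$ on the bottom and $V$ on the top. Part (3) says that the probability that independent polymer paths avoid each other is always the probability of a fixed event for independent configurations in the line ensemble. No formula involves subtraction, so all of them pass to last passage percolation and the usual RSK correspondence. This distinguishes them from determinantal expressions, which do not survive that limit. Parts (1) and (2) are explicit. Part (3) is an existence statement: we do not give a combinatorial rule for $\Omega(U,V)$.

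\smallskip
Part (1) is proved by a sign-reversing involution on superimposed path families. Such superpositions are familiar from Temperley--Lieb immanants \cite{RS} and double dimers \cite{KW}. Part (2) follows from (1) by using auxiliary paths as walls. This requires starting points on both sides at once. For part (3) we realize each partition function as the character of a module, and the coefficients in its expansion as composition multiplicities. This route to positivity is due to Hernandez and Leclerc \cite{HL}. Other ideas borrowed for that proof are credited in Remark \ref{rem:credit}.

\smallskip
\noindent{\it Outline.} Section \ref{sec:bdry} proves the explicit formulas and Section \ref{sec:all} treats arbitrary endpoints. Section \ref{sec:zero} gives the zero-temperature limit, and Section \ref{sec:rem} discusses sharpness and open questions. The outside results that we use are the Lindstr\"om--Gessel--Viennot (LGV) lemma and one theorem of \cite{BFZ}, stated as Theorem \ref{thm:bfz}.

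\smallskip
\noindent{\it Notation.} We write $\II{a,b}=\{a,\dots,b\}$ and $a\wedge b=\min(a,b)$. Coordinates are Cartesian, points are ordered coordinatewise, and $e_1=(1,0)$, $e_2=(0,1)$, $e=(1,1)$.

\section{Explicit formulas}\label{sec:bdry}

\subsection{Partition function invariance on the boundary}

\begin{defn}[Multipaths and partition functions]
Fix $2\le n\le N$ and positive weights $d_p$ for $p\in\Lambda:=\II{1,N}\times\II{1,n}$. A {\it path} takes steps $e_1$ and $e_2$ in $\Lambda$. A {\it multipath} from $U=(u_1,\dots,u_k)$ to $V=(v_1,\dots,v_k)$ is a tuple $\pi$ of vertex-disjoint paths, the $r$th running from $u_r$ to $v_r$. If one exists then $(U,V)$ is an {\it endpoint pair}. We put $d(E)=\prod_{p\in E}d_p$ for $E\subseteq\Lambda$, and
\[
D[U\to V]:=\sum_\pi d(\pi).
\]
\end{defn}

Taking $n\le N$ loses nothing, since we may transpose. We will use the following observation several times.

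\begin{lemma}\label{lem:det}
A multipath, including the way in which it pairs its endpoints, is determined by its set of vertices, its set of starting points and its set of ending points.
\end{lemma}
\begin{proof}
Consider two consecutive antidiagonals. The steps of the multipath match its vertices on the first which are not ending points with its vertices on the second which are not starting points. Steps cannot cross, so this is the order-preserving matching.
\end{proof}

\begin{defn}[Line ensemble]
For $(i,j)\in\Lambda$ and $0\le k\le i\wedge j$ let
\[
\tau_k(i,j):=D\big[\big((1,1),\dots,(k,1)\big)\to\big((i-k+1,j),\dots,(i,j)\big)\big],\qquad \tau_0:=1.
\]
List the top and right sides of $\Lambda$ as $b_1,\dots,b_{N+n-1}$, with $b_y=(y,n)$ for $y\le N$ and $b_y=(N,N+n-y)$ for $y\ge N$. The {\it line ensemble} is
\[
Z_k(y):=\frac{\tau_k(b_y)}{\tau_{k-1}(b_y)},\qquad k\in\II{1,n},\quad y\in\II{k,N+n-k}.
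\]
Its restrictions to $y\le N$ and to $y\ge N$ are the two gRSK tableaux.
\end{defn}

\begin{defn}[Ladder]
The graph $\cL$ has $n$ horizontal {\it lines}, numbered from the top down, each spanning the abscissas $[0,N+n]$. Horizontal edges have weight $1$. With the convention $Z_{n+1}\equiv1$, the vertical edges are as follows.
\begin{itemize}
\item For $k\in\II{1,n}$ and $k<y\le N$, a {\it rung} of weight $Z_{k+1}(y)/Z_k(y-1)$ at abscissa $y-\frac k{n+1}$ joins line $k+1$ to line $k$. When $k=n$ its lower end is free, and we call it a {\it leg}.
\item For $k\in\II{1,n-1}$ and $N\le y<N+n-k$, a rung of weight $Z_{k+1}(y)/Z_k(y+1)$ at abscissa $y+\frac k{n+1}$ joins line $k+1$ to line $k$.
\item For $y\in\II{1,N+n-1}$, an edge of weight $Z_1(y)$ rises from line $1$ at abscissa $y$ to a free end, called {\it exit} $y$.
\end{itemize}
Every vertex has degree three, except for the exits and the free ends of lines and legs. A {\it right path} in $\cL$ moves right and up, and a {\it left path} moves left and up. The weight $\wt$ of a family of paths is the product of the weights of the edges used, with multiplicity.
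\end{defn}

\begin{defn}[Unlinked pairs]
For a point $(i,1)$ on the bottom side, let $\ua(i,1)$ be the left end of line $i$ if $i\le n$, and the free end of the leg with $y=i$ if $i>n$. For a point $(1,j)$ with $j\ge2$, let $\ua(1,j)$ be the right end of line $j$.

Call $(U,V)$ a {\it boundary} endpoint pair if $U$ lies in the union of the left and bottom sides and $V$ lies in the union of the top and right sides. Order $U$ along the boundary from $(1,n)$ through $(1,1)$ to $(N,1)$. By planarity $v_r=b_{y_r}$ with $y_1<\dots<y_k$. Let $u_1,\dots,u_a$ be the starting points which are not on the bottom side. Consider pairs $(\pi^-,\pi^+)$ in which
\begin{itemize}
\item $\pi^-$ consists of disjoint left paths from $\ua u_1,\dots,\ua u_a$ to the exits $y_1,\dots,y_a$;
\item $\pi^+$ consists of disjoint right paths from $\ua u_{a+1},\dots,\ua u_k$ to the exits $y_{a+1},\dots,y_k$.
\end{itemize}
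{\it Mark} each vertical edge which is used by exactly one of $\pi^-$ and $\pi^+$, and each horizontal edge which is used by both or by neither. The pair is {\it unlinked} if no two exits are connected by marked edges. We write $\ua U\to V$ for the set of unlinked pairs and $\cL[\ua U\to V]$ for the sum of their weights.
\end{defn}

\begin{thm}\label{thm:bdry}
For every boundary endpoint pair, $D[U\to V]=\cL[\ua U\to V]$.
\end{thm}

\begin{rem}\label{rem:corwin}
Step 3 below shows that marked edges can only join an exit of $\pi^-$ to an exit of $\pi^+$. So if either family is empty, every pair is unlinked. Now let $U$ be on the bottom and $V$ on the top. For $y\le N$, contract the segment $[y-\frac{k}{n+1},y-\frac{k-1}{n+1}]$ of line $k$ to a vertex $(y,k)$. By telescoping, the weight of a right path becomes the product of the vertex weights $Z_k(y)/Z_k(y-1)$, where $Z_k(k-1):=1$. In this case Theorem \ref{thm:bdry} is therefore \cite[Theorem 2.4]{Cor}.
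\end{rem}

\begin{eg}\label{eg:3}
Take $n=N=3$ and $d\equiv1$. Then $Z_1=(1,3,6,3,1)$, and the rungs into line $1$ have weights $\frac13,\frac16,\frac16,\frac13$. Let $U=((1,2),(2,1))$ and $V=(b_2,b_4)$, so that $D[U\to V]=3$. The right path uses one of the first three rungs and the left path uses one of the last three. The nine pairs have total weight $3\cdot3\cdot(\frac23)^2=4$, and in all nine the two paths meet. Only the pair using the two outer rungs is linked, and its weight is $1$.
\end{eg}

\begin{proof}[Proof of Theorem \ref{thm:bdry}]
There are three steps.

\smallskip
\noindent{\bf Step 1 (one path).} We use a form of the local description of gRSK; compare \cite{NY,OSZ}. Let $\Lambda_k=\II{k,N}\times\II{k,n}$. Given weights $d^k$ on $\Lambda_k$, the {\it solution with data $(\alpha,\beta)$} is defined by
\[
\psi(p)=d^k_p\big(\psi(p-e_1)+\psi(p-e_2)\big)\quad(p\in\Lambda_k),\qquad \psi(i,k-1)=\alpha_i,\quad \psi(k-1,j)=\beta_j\quad(i,j\ge k).
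\]
Let $z_k$ be the solution with $\alpha_i=\mathbf 1_{i=k}$ and $\beta=0$. Starting from $d^1=d$, define
\begin{equation}\label{eq:shadow}
\frac1{d^{k+1}_p}=z_k(p-e)\Big(\frac1{z_k(p-e_1)}+\frac1{z_k(p-e_2)}\Big),\qquad p\in\Lambda_{k+1}.
\end{equation}
Fix $\alpha$ and $\beta$. Let $\psi_k$ be the solution on $\Lambda_k$ with data $(\alpha,(-1)^{k-1}\beta)$, let $\rho_k=\psi_k/z_k$, and put $\psi_{n+1}(i,n)=\alpha_i$. We claim that
\begin{equation}\label{eq:grad}
\rho_k(p)-\rho_k(p-e_1)=\frac{\psi_{k+1}(p)}{z_k(p-e_1)},\qquad
\rho_k(p-e_2)-\rho_k(p)=\frac{\psi_{k+1}(p)}{z_k(p-e_2)},
\end{equation}
where each identity holds whenever the two points on its left-hand side lie in $\Lambda_k$.

To see this, use \eqref{eq:grad} to define a function $\phi$ in place of $\psi_{k+1}$. For $p\in\Lambda_{k+1}$ the two definitions agree, because $\rho_k(p)$ is the average of $\rho_k(p-e_1)$ and $\rho_k(p-e_2)$ with weights proportional to $z_k(p-e_1)$ and $z_k(p-e_2)$. Along the first row and column of $\Lambda_k$, the recursion gives $\phi(i,k)=\alpha_i$ and $\phi(k,j)=(-1)^k\beta_j$ for $i,j>k$. For $p\in\Lambda_{k+1}$, computing $\rho_k(p-e_2)-\rho_k(p-e_1)$ once through $p$ and once through $p-e$ gives
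\[
\phi(p)\Big(\frac1{z_k(p-e_1)}+\frac1{z_k(p-e_2)}\Big)=\frac{\phi(p-e_1)+\phi(p-e_2)}{z_k(p-e)}.
\]
By \eqref{eq:shadow}, $\phi=\psi_{k+1}$, as claimed.

Let $\cL'$ be the ladder built from $z_k(b_y)$ in place of $Z_k(y)$. Line $k$ receives exactly one rung from below in each interval $(y,y+1)$ with $k\le y<N+n-k$, and receives no others. Let $R_k$ be the step function on line $k$ which jumps only at these rungs and has $R_k(y)=\rho_k(b_y)$. By \eqref{eq:grad} and the placement of the rungs, each jump of $R_k$ from left to right equals the weight of the rung times the value of $R_{k+1}$ at its foot. For a leg, that value is to be read as $\alpha_y$.

If $\beta=0$, then $R_k$ equals $\rho_k(k,n)=\alpha_k$ at the left end of line $k$. Thus $R_k$ obeys the recursion and initial conditions for sums over right paths. If $\alpha=0$, then $(-1)^{k-1}R_k$ equals $(-1)^{k-1}\rho_k(N,k)=\beta_k$ at the right end, and obeys the recursion for sums over left paths. Moreover,
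\[
z_1(b_y)R_1(y)=\psi_1(b_y)=\sum_i\alpha_iD[(i,1)\to b_y]+\sum_j\beta_jD[(1,j)\to b_y].
\]
Hence $D[u\to b_y]$ is the total weight in $\cL'$ of the paths from $\ua u$ to exit $y$, these being right paths if $u$ is on the bottom side and left paths otherwise.

It remains to check that $\cL'=\cL$. Let $k\le y\le N$. By LGV in both graphs, $\tau_k(y,n)$ is the total weight of disjoint right paths in $\cL'$ from the left ends of lines $1,\dots,k$ to the exits $y_r=y-k+r$. There is only one such family: by induction on $r$, path $r$ must take all of its rungs in $(y_r-1,y_r)$. With $\zeta_r=z_1\cdots z_r$, that path has weight $\zeta_r(y_r,n)/\zeta_{r-1}(y_r-1,n)$. The product telescopes to give $\tau_k(y,n)=\zeta_k(y,n)$. Applying this to the rectangles $\II{1,N}\times\II{1,j}$ shows that
\begin{equation}\label{eq:greene}
\tau_k=z_1\cdots z_k\quad\text{on }\Lambda_k.
\end{equation}
In particular $z_k(b_y)=Z_k(y)$.

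\smallskip
\noindent{\bf Step 2 (a signed formula).} By planarity and LGV, $D[U\to V]=\det(D[u_r\to v_s])_{r,s}$. For $S\subseteq\II{1,k}$ with $|S|=a$, let $\mathcal P_S$ be the set of pairs $(\pi^-,\pi^+)$ defined as before, except that $\pi^-$ ends at the exits $y_s$ with $s\in S$ and $\pi^+$ ends at those with $s\notin S$. Expand the determinant along its first $a$ rows. Applying Step 1 and LGV in $\cL$ to each minor gives
\begin{equation}\label{eq:laplace}
D[U\to V]=\sum_{|S|=a}(-1)^{\sum_{s\in S}s-a(a+1)/2}\sum_{(\pi^-,\pi^+)\in\mathcal P_S}\wt(\pi^-)\wt(\pi^+).
\end{equation}
We define marked edges and unlinked pairs in every $\mathcal P_S$ as before.

\smallskip
\noindent{\bf Step 3 (cancellation).} Orient all edges of $\cL$ right or up. A {\it flow} is a $\{0,1\}$-valued function on edges which is conserved at each vertex of degree three. Let $\phi^+$ be the indicator of $\pi^+$. Let $\phi^-$ be the indicator of $\pi^-$ on vertical edges, and one minus that indicator on horizontal edges. Both are flows. Conversely, each flow encodes a family of disjoint right paths by the first rule and a family of disjoint left paths by the second, since degrees are at most three and neither kind of path can close up.

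The marked edges are those where $\phi^+\ne\phi^-$. Direct a marked edge forwards if $\phi^+>\phi^-$, and backwards otherwise. As $\phi^+-\phi^-$ is conserved, the marked edges form disjoint directed cycles and directed paths. We call the latter {\it strands}. We have $\phi^-=1$ at the left ends of lines, $\phi^+=0$ at their right ends, and $\phi^-=0$ on legs. Consequently:
\begin{itemize}
\item a strand begins at an exit of $\pi^-$, a right end, or a leg;
\item a strand finishes at an exit of $\pi^+$ or a left end.
\end{itemize}
Each of the exits $y_1,\dots,y_k$ lies on a strand, and no other exit does.

Suppose that a pair in $\mathcal P_S$ is unlinked. Then exit $y_s$ is joined to a left end when $s\in S$, and to a right end or a leg when $s\notin S$. If $s'<s$ with $s\in S$ and $s'\notin S$, the two strands would cross. So $S=\II{1,a}$, and the sign in \eqref{eq:laplace} is $+$.

Suppose instead that some strand joins two exits. By planarity, an innermost such strand joins $y_s$ and $y_{s+1}$ for some $s$. Take the least $s$ for which $y_s$ and $y_{s+1}$ are joined. Exactly one of $s,s+1$ lies in $S$. Exchange the values of $\phi^+$ and $\phi^-$ along this strand. The results are flows, and they encode a pair in $\mathcal P_{S'}$, where $S'=S\triangle\{s,s+1\}$. The marked edges and the sum $\phi^++\phi^-$ are unchanged. This operation is therefore a weight-preserving, sign-reversing involution on linked pairs, and only $\cL[\ua U\to V]$ remains in \eqref{eq:laplace}.
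\end{proof}

\subsection{Point-to-point partition functions in the bulk}

For $u=(i,j)$ and $v=(i',j')$ in $\Lambda$ define
\[
\sS(u):=d\big(\II{i,N}\times\II{1,j-1}\big),\qquad \sN(v):=d\big(\II{1,i'}\times\II{j'+1,n}\big).
\]
These are boundary partition functions. Namely,
\begin{equation}\label{eq:walls}
\begin{aligned}
\sS(u)&=D\big[\big((i+r-1,1)\big)_r\to\big((N,j-r)\big)_r\big],&&1\le r\le(N-i+1)\wedge(j-1),\\
\sN(v)&=D\big[\big((1,j'+r)\big)_r\to\big((i'-r+1,n)\big)_r\big],&&1\le r\le i'\wedge(n-j').
\end{aligned}
\end{equation}
In each case nested hooks give one multipath. Any other lies in the same rectangle and has the same number of vertices, so it fills the rectangle and coincides with the first by Lemma \ref{lem:det}. By Theorem \ref{thm:bdry} and Remark \ref{rem:corwin}, $\sS(u)$ is a partition function of disjoint right paths in $\cL$, and $\sN(v)$ is one of disjoint left paths. Related path formulas appear in the study of birational rowmotion \cite{MR,JL}, and filled rectangles are used in \cite[Remark 2.8]{Sye} to recover individual weights.

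Now let $u\le v$ and $1\le k\le(i'-i+1)\wedge(j'-j+1)$. Write $D^{(k)}[u\to v]$ for the partition function from $((i,j),\dots,(i+k-1,j))$ to $((i'-k+1,j'),\dots,(i',j'))$, so that $D^{(1)}[u\to v]=D[u\to v]$. Put $s=(N-i-k+1)\wedge(j-1)$ and $t=(i'-k)\wedge(n-j')$, and let
\begin{align*}
\widehat U&=\big((1,j'+t),\dots,(1,j'+1),\ (i,1),\dots,(i+k+s-1,1)\big),\\
\widehat V&=\big((i'-k-t+1,n),\dots,(i',n),\ (N,j-1),\dots,(N,j-s)\big).
\end{align*}

\begin{thm}\label{thm:bulk}
With this notation,
\[
D^{(k)}[u\to v]=\frac{\cL[\ua\widehat U\to\widehat V]}{\sS(u)\,\sN(v)}.
\]
\end{thm}
\begin{proof}
As in \eqref{eq:walls}, the first $t$ paths of a multipath from $\widehat U$ to $\widehat V$ fill $\II{1,i'-k}\times\II{j'+1,n}$ in a unique way. Likewise the last $s$ paths fill $\II{i+k,N}\times\II{1,j-1}$. The middle $k$ paths must avoid these two rectangles. Below row $j$ they are confined to $k$ columns, so they go straight up. The same holds above row $j'$. In between they form an arbitrary multipath contributing to $D^{(k)}[u\to v]$. Thus $D[\widehat U\to\widehat V]=\sS(u)D^{(k)}[u\to v]\sN(v)$, and Theorem \ref{thm:bdry} applies.
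\end{proof}

When $k=1$ we write $\Omega(u,v)$ for the set $\ua\widehat U\to\widehat V$ of unlinked pairs.

\section{Arbitrary endpoints}\label{sec:all}

\subsection{Partition function invariance in general}

In this section the weights are indeterminates. For $k$-tuples $U$ and $V$ define
\[
X(U,V):=D[U\to V]\prod_{r=1}^k\sS(u_r)\sN(v_r).
\]

\begin{thm}\label{thm:all}
Let $(U,V)$ be any endpoint pair in $\Lambda$. Then $X(U,V)$ and $\prod_rX(u_r,v_r)-X(U,V)$ are Laurent polynomials in the variables $Z_k(y)$ with nonnegative integer coefficients. Consequently there is a set $\Omega(U,V)\subseteq\prod_r\Omega(u_r,v_r)$ such that, for all positive weights,
\begin{equation}\label{eq:all}
D[U\to V]=\sum_{(\omega_1,\dots,\omega_k)\in\Omega(U,V)}\ \prod_{r=1}^k\frac{\wt(\omega_r)}{\sS(u_r)\,\sN(v_r)}.
\end{equation}
\end{thm}

\begin{rem}\label{rem:credit}
The proof draws on several known ideas. The link between gRSK and the octahedron recurrence is from \cite{DK,FHT}. The relations in Definition \ref{def:mod} are a simplified form of those of a shifted quiver Yangian \cite{GLY}, with all nodes fermionic and all parameters zero. Lemma \ref{lem:paths} is modeled on the crystal representations of that paper. Lemma \ref{lem:prod} adapts Hernandez's fusion procedure \cite{Her07}, which specializes a deformed Drinfeld coproduct. Cluster structures for shifted quantum affine algebras are discussed in \cite{Her20}. We prove every property of the modules that we need.
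\end{rem}

\subsection{Geometric RSK as a sequence of mutations}

For $p\in\Lambda$ let $x_p=\prod_{q\le p}d_q^{-1}$, and set $x_p=1$ if a coordinate of $p$ is zero. For $u=(i,j)$ and $v=(i',j')$ we then have
\begin{equation}\label{eq:dx}
d_p=\frac{x_{p-e_1}x_{p-e_2}}{x_p\,x_{p-e}},\qquad \sS(u)=\frac{x_{u-e}}{x_{(N,j-1)}},\qquad \sN(v)=\frac{x_v}{x_{(i',n)}}.
\end{equation}
Consider the quiver on $\Lambda$ with arrows $p\to p+e_1$, $p\to p-e_2$ and $p\to p-e_1+e_2$. The vertices in $F=\II{1,N-1}\times\II{1,n-1}$ are mutable, and the rest are frozen. Let $c_{pq}$ be the number of arrows $p\to q$ minus the number of arrows $q\to p$. By \eqref{eq:dx},
\[
\eta_g:=\prod_{p\in\Lambda}x_p^{c_{pg}}=\frac{d_{g+e_1}}{d_{g+e_2}},\qquad g\in F.
\]
These monomials are multiplicatively independent, so the matrix $(c_{pg})_{p\in\Lambda,g\in F}$ has rank $|F|$.

Recall that {\it mutation} at $f$ replaces the variable $x_f$ by $\big(\prod_{p\to f}x_p+\prod_{f\to q}x_q\big)/x_f$. It adds an arrow $p\to q$ for each path $p\to f\to q$, reverses the arrows at $f$, and cancels opposite arrows. A {\it cluster} is a family of variables, frozen ones included, obtained by a sequence of mutations.

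\begin{thm}[{\cite[Corollary 1.9]{BFZ}}]\label{thm:bfz}
Suppose that $(c_{pg})$ has rank $|F|$. If a rational function is a Laurent polynomial over $\mathbb Z$ in the initial cluster and in each cluster obtained from it by one mutation, then it is a Laurent polynomial over $\mathbb Z$ in every cluster.
\end{thm}

\begin{lemma}\label{lem:cluster}
Let $\ell(y)$ be the smaller coordinate of $b_y$. The functions
\[
T_{k,y}:=x_{b_y}\tau_k(b_y)=\frac1{Z_{k+1}(y)\cdots Z_{\ell(y)}(y)},\qquad y\in\II{1,N+n-1},\quad 0\le k<\ell(y),
\]
form a cluster $T$.
\end{lemma}
\begin{proof}
For $f\ge(0,0)$ with $f+ke\in\Lambda$, put $x_f^{(k)}=x_{f+ke}\tau_k(f+ke)$. When $k=i\wedge j$, the paths defining $\tau_k(i,j)$ fill $\II{1,i}\times\II{1,j}$. Hence $x^{(k)}_f=1$ if a coordinate of $f$ is zero. This also gives the second expression for $T_{k,y}$.

For $p\in\Lambda_{k+1}$, equation \eqref{eq:shadow} and the recursion for $z_k$ give $d^{k+1}_p=d^k_p\frac{z_k(p-e_1)z_k(p-e_2)}{z_k(p)z_k(p-e)}$. Iterating and using \eqref{eq:greene}, we get $d_p^k=d_p\frac{\tau_{k-1}(p-e_1)\tau_{k-1}(p-e_2)}{\tau_{k-1}(p)\tau_{k-1}(p-e)}$. Insert this and \eqref{eq:dx} into the recursion for $z_k$ at $p=f+ke$. The result is the octahedron recurrence
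\begin{equation}\label{eq:oct}
x^{(k)}_fx^{(k-1)}_f=x^{(k)}_{f-e_1}x^{(k-1)}_{f+e_1}+x^{(k)}_{f-e_2}x^{(k-1)}_{f+e_2},\qquad f\in I_k:=\II{1,N-k}\times\II{1,n-k}.
\end{equation}

Mutate once at each point of $I_1$, in lexicographic order. We claim that after a set $I$ of points has been mutated, the quiver is as follows. Horizontal and vertical arrows are as at the start, except that those between $I$ and its complement are reversed. A unit square has the diagonal arrow $\mathrm{SE}\to\mathrm{NW}$ if none or all of its corners are in $I$. It has $\mathrm{NE}\to\mathrm{SW}$ if just its two bottom corners are in $I$, and $\mathrm{SW}\to\mathrm{NE}$ if just its two left corners are in $I$. There are no other arrows.

Indeed, in such a quiver the next point $f$ has only the arrows $f\pm e_2\to f$ and $f\to f\pm e_1$, omitting points outside $\Lambda$. Mutation reverses these and adds one arrow from each of $f\pm e_2$ to each of $f\pm e_1$. In every square at $f$, this creates or cancels a diagonal as the description for $I\cup\{f\}$ requires. This proves the claim, and shows that the exchange relations are \eqref{eq:oct} with $k=1$.

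At the end, the quiver on $I_1$ has its original form and no arrow joins $I_2$ to the complement of $I_1$. We may therefore repeat the procedure on $I_2$, then on $I_3$, and so on. Finally each vertex $f$ carries $x_f^{(k)}$, where $k$ is maximal with $f+ke\in\Lambda$. These are the $T_{k,y}$.
\end{proof}

In particular, the $Z_k(y)$ are algebraically independent, and Laurent monomials in $Z$ are the same as Laurent monomials in $T$. Also $x\mapsto T$ is a bijection of the positive orthant, because each mutation is.

\subsection{Modules and their characters}

For $f,g\in F$, let $\varphi_{fg}(z)$ equal $z$, $1$ or $-1/z$ according as $c_{fg}$ is $1$, $0$ or $-1$. Then
\begin{equation}\label{eq:phi}
\varphi_{fg}(z)\varphi_{gf}(-z)=1,\qquad \varphi_{ff}=1.
\end{equation}
For a Laurent monomial $m$ in $(x_p)_{p\in\Lambda}$, let $m_f$ be the exponent of $x_f$. We write $\{A,B\}=AB+BA$, and $\Res$ for the coefficient of $z^{-1}$ in a Laurent series in $z^{-1}$.

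\begin{defn}[Modules]\label{def:mod}
A {\it module} is a finite-dimensional complex vector space $M=\bigoplus_mM_m$, graded by Laurent monomials, with the following structure. For each $f\in F$ there are operators
\[
A_f[P]:M_m\to M_{m/\eta_f},\qquad B_f[P]:M_m\to M_{m\eta_f},
\]
linear in the polynomial $P\in\mathbb C[w]$, and a Laurent series $H_f(z)$ in $z^{-1}$ whose coefficients are operators preserving each $M_m$. With $\varphi_{fg}(z-w)$ expanded in powers of $z^{-1}$, we require:
\begin{itemize}
\item[(R1)] all coefficients of all the $H_f$ commute;
\item[(R2)] $H_f(z)B_g[P]=B_g[\varphi_{fg}(z-w)P]H_f(z)$ and $A_g[P]H_f(z)=H_f(z)A_g[\varphi_{fg}(z-w)P]$;
\item[(R3)] $\{A_f[P],B_g[Q]\}=\mathbf 1_{f=g}\Res\big(P(z)Q(z)H_f(z)\big)$;
\item[(R4)] $\{A_f[P],A_f[Q]\}=\{B_f[P],B_f[Q]\}=0$;
\item[(N)] $A_f[w^r]=B_f[w^r]=0$ for large $r$, and on each $M_m$ we have $H_f(z)=\pm z^{m_f}\big(1+\sum_{r\ge1}h_rz^{-r}\big)$ with all $h_r$ nilpotent.
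\end{itemize}
The {\it character} of $M$ is $\chi(M)=\sum_m(\dim M_m)\,m$.
\end{defn}

By (R3) and (N), each $H_f$ is a Laurent polynomial. Submodules are taken to be graded. Direct sums and subquotients of modules are modules, so the characters are exactly the sums of {\it simple characters}, meaning characters of simple modules. The constant $1$ is a character. Shifting the grading shows that a character times a Laurent monomial in the frozen variables is a character.

\begin{lemma}\label{lem:simple}
In a simple module $M$, the common kernel of all $A_f[P]$ is spanned by one homogeneous vector $\xi$. Words in the $B_f[P]$ applied to $\xi$ span $M$. Distinct simple characters are linearly independent.
\end{lemma}
\begin{proof}
Since the $\eta_f$ are independent, all sufficiently long words in the $A_f[P]$ vanish. So the common kernel $M^0$ is nonzero. It is graded, and by (R2) it is stable under the $H_f$. Each nonzero graded piece of $M^0$, of degree $m$ say, contains a common eigenvector $\xi$ of the $H_f$. By (N), $H_f(z)\xi=\pm z^{m_f}\xi$. By (R2) and (R3), the $B$-words applied to $\xi$ span a submodule, which must be $M$. Thus $M_m=\mathbb C\xi$, and every other degree is $m$ times a nonempty product of the $\eta_f$. This property determines $m$, so $M^0=\mathbb C\xi$. We call $m$ the top degree.

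It follows that some $A$-word takes any given nonzero homogeneous vector to a nonzero multiple of $\xi$. Hence $\dim M_{m'}$ is the rank of the matrix of scalars by which the products ($A$-word)($B$-word) passing through $M_{m'}$ act on $\xi$. These scalars can be computed from (R2), (R3) and the eigenvalues $\pm z^{m_f}$. The signs do not affect the rank, since we may replace $(A_f,H_f)$ by $(-A_f,-H_f)$. So the top degree determines the character. Linear independence follows by triangularity.
\end{proof}

\begin{lemma}\label{lem:prod}
A product of characters is a character.
\end{lemma}
\begin{proof}
It suffices to treat simple modules $M,M'$. Let $\xi,\xi'$ be their top vectors, of degrees $m,m'$. We first build a tensor product depending on a parameter $\eps$, and then set $\eps=0$.

Extend scalars to $K=\mathbb C(\eps)$. On $M'$ use the shifted operators
\[
A'_f[P]=A_f[P(w+\eps)],\qquad B'_f[P]=B_f[P(w+\eps)],\qquad H'_f(z)=H_f(z-\eps),
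\]
which again satisfy (R1)--(R4). The operators $A_f[P],B_f[P]$ on $M$ depend only on finitely many Taylor coefficients of $P$ at $0$. They therefore extend to rational functions regular at $0$. Then (R2) holds as an identity of rational functions of $z$, and (R3) holds with $\Res$ replaced by the residue at $0$. The same is true of the primed operators, with $\eps$ in place of $0$.

Give $M$ and $M'$ the parity gradings in which $\xi,\xi'$ are even and the operators $A,B$ are odd. Let them act on $W=M\otimes M'\otimes K$ with the usual sign rule. Thus odd operators on different factors anticommute, while each $H$ commutes with all operators on the other factor. Define
\[
\mathbf H_f(z)=H_f(z)H'_f(z),\qquad \mathbf A_f[P]=A_f[P]+A'_f[PH_f],\qquad \mathbf B_f[P]=B_f[PH'_f]+B'_f[P].
\]
This makes sense because $H_f$ is regular at $\eps$ and $H_f'$ is regular at $0$. The bold operators satisfy (R1) and (R2) term by term, and they satisfy (R4) because $\varphi_{ff}=1$. In (R3) there are four terms. We have $\{A_f[P],B_g'[Q]\}=0$. The terms $\{A_f[P],B_g[QH_g']\}$ and $\{A'_f[PH_f],B'_g[Q]\}$ are $\mathbf 1_{f=g}$ times the residues of $PQ\mathbf H_f$ at $0$ and at $\eps$. Their sum is $\mathbf 1_{f=g}\Res(PQ\mathbf H_f)$. For the last term, let $z$ be the variable on which $A'_f$ acts and $w$ the variable on which $B_g$ acts. By (R2), moving $A_f'[PH_f]$ past $B_g[QH'_g]$ inserts the factor $-\varphi_{fg}(z-w)\varphi_{gf}(w-z)$. This is $-1$ by \eqref{eq:phi}, so the last term vanishes.

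The Taylor coefficients of $P\in K[w]$ at $0$ and at $\eps$ can be prescribed independently to any finite order. So each of the two summands of $\mathbf A_f[P]$ is itself of the form $\mathbf A_f[\widetilde P]$, and similarly for $\mathbf B_f$. This has two consequences.
\begin{itemize}
\item[(i)] The $\mathbf B$-words applied to $\xi\otimes\xi'$ span $W$. Indeed, $H'_f(w)$ acts on $\xi'$ by $\pm(w-\eps)^{m'_f}$, which is invertible at $0$. So the first summands generate $M\otimes\xi'$, and the second summands then generate $W$.
\item[(ii)] Some $\mathbf A$-word takes any given nonzero homogeneous vector to a nonzero multiple of $\xi\otimes\xi'$. Indeed, by Lemma \ref{lem:simple} the first summands take it to a nonzero vector of $\xi\otimes M'$. There $H_f(w)$ acts by $\pm w^{m_f}$, which is invertible at $\eps$, and the second summands complete the task.
\end{itemize}

Let $\mathcal O\subset K$ be the ring of functions regular at $\eps=0$. Let $L$ be the $\mathcal O$-span of all words in the $\mathbf B_f[w^r]$ applied to $\xi\otimes\xi'$. On $\xi\otimes\xi'$, the series $\mathbf H_f(z)$ acts by $\pm z^{m_f}(z-\eps)^{m_f'}$, whose coefficients lie in $\mathcal O$. By (R2) and (R3), $L$ is therefore stable under the $\mathbf A_f[w^r]$ and the coefficients of $\mathbf H_f$. By (i), $L$ spans $W$. By (ii), finitely many words in the $\mathbf A_f[w^r]$ embed any given graded piece of $W$ in some $K^s$, and they map the corresponding piece of $L$ into $\mathcal O^s$. As $\mathcal O$ is a principal ideal domain, each graded piece of $L$ is free, of rank equal to the dimension of that piece of $W$.

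So $L/\eps L$ satisfies (R1)--(R4) and has graded dimension $\chi(M)\chi(M')$. It remains to check (N). For large $r$, the maps $\mathbf A_f$ and $\mathbf B_f$ vanish on multiples of $w^r(w-\eps)^r$. Modulo $\eps$ they thus vanish on multiples of $w^{2r}$. By (i) and (R2), the leading term of $\mathbf H_f$ on $W_\mu$ is $\pm z^{\mu_f}$. The eigenvalues of its other coefficients are non-leading coefficients of series $\pm z^a(z-\eps)^b$, and so lie in $\eps\mathcal O$. These operators are therefore nilpotent on $L/\eps L$.
\end{proof}

\begin{lemma}\label{lem:laurent}
Every character is a Laurent polynomial over $\mathbb Z$ in the cluster $T$.
\end{lemma}
\begin{proof}
Fix a module $M$, a vertex $f\in F$ and an integer $a\ge1$. Let $E=\bigoplus_{m_f=-a}M_m$. Since $\eta_f$ does not involve $x_f$, the space $E$ is stable under $A_f$ and $B_f$. On $E$ consider
\[
C_{rs}=\{A_f[w^r],B_f[w^s]\}=\Res\big(z^{r+s}H_f(z)\big),\qquad r,s\in\II{0,a-1}.
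\]
These operators commute with each other and with $A_f$ and $B_f$. By (N), $C_{rs}=0$ if $r+s<a-1$, and $C_{rs}^2=1$ if $r+s=a-1$. So the matrix $C$ is invertible over the commutative algebra generated by its entries. The operators $\gamma_r=\sum_s(C^{-1})_{rs}A_f[w^s]$ and $\gamma_r^*=B_f[w^r]$ then satisfy
\[
\{\gamma_r,\gamma_s^*\}=\mathbf 1_{r=s},\qquad\{\gamma_r,\gamma_s\}=\{\gamma^*_r,\gamma^*_s\}=0.
\]
These are the canonical anticommutation relations. Hence $E$ is the tensor product of $\bigcap_r\ker\gamma_r$ with the exterior algebra on $\gamma_0^*,\dots,\gamma_{a-1}^*$, compatibly with the grading. So the coefficient of $x_f^{-a}$ in $\chi(M)$ is divisible by $(1+\eta_f)^a$.

If $x_f'$ is the variable produced by mutation at $f$, then $x_fx_f'$ equals $1+\eta_f$ times a monomial in the other variables. Therefore $\chi(M)$ is a Laurent polynomial over $\mathbb Z$ in the mutated cluster. Now apply Theorem \ref{thm:bfz} and Lemma \ref{lem:cluster}.
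\end{proof}

The polymer enters through the next lemma.

\begin{lemma}\label{lem:paths}
For every endpoint pair, $X(U,V)$ is a character.
\end{lemma}
\begin{proof}
Take the multipaths $\pi$ from $U$ to $V$ as a basis, and give $\pi$ the degree $m(\pi)=d(\pi)\prod_r\sS(u_r)\sN(v_r)$. Identify $f\in F$ with the unit square with corners $\mathrm{SW}=f$, $\mathrm{SE}=f+e_1$, $\mathrm{NW}=f+e_2$ and $\mathrm{NE}=f+e$. By \eqref{eq:dx},
\[
m_f(\pi)=\mathbf 1_{\mathrm{SE}\in\pi}+\mathbf 1_{\mathrm{NW}\in\pi}-\mathbf 1_{\mathrm{SW}\in\pi\setminus V}-\mathbf 1_{\mathrm{NE}\in\pi\setminus U}.
\]
A step out of SW or into NE uses SE or NW. So $m_f(\pi)\ge-1$. Equality holds exactly when a path runs from SW to NE through one of the other two corners and the remaining corner is vacant. In that case we may {\it flip} $\pi$ at $f$ by moving the path to the vacant corner. A {\it down flip}, from NW to SE, multiplies $m(\pi)$ by $\eta_f$. Its inverse is an {\it up flip}.

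The weights of two paths with the same endpoints differ by a product of the $\eta_g^{\pm1}$. So, fixing one multipath $\pi^0$, we can write $m(\pi)=m(\pi^0)\prod_g\eta_g^{\nu_g(\pi)}$ with unique integers $\nu_g(\pi)$. Fix a total order $\prec$ on $F$ and put
\[
\sigma_f(\pi)=\prod_{g\prec f}(-1)^{\nu_g(\pi)},\qquad \kappa_f(\pi)=\prod_{g:\,c_{fg}=-1}(-1)^{\nu_g(\pi)}.
\]
Neither sign changes under a flip at $f$. With $\pi^f$ denoting the flip of $\pi$ at $f$, define
\begin{align*}
H_f(z)\pi&=\kappa_f(\pi)z^{m_f(\pi)}\pi,\\
B_f[P]\pi&=P(0)\sigma_f(\pi)\pi^f&&\text{if $\pi$ has a down flip at $f$},\\
A_f[P]\pi&=P(0)\sigma_f(\pi)\kappa_f(\pi)\pi^f&&\text{if $\pi$ has an up flip at $f$},
\end{align*}
and let $A_f[P]\pi$ and $B_f[P]\pi$ be zero otherwise. Conditions (R1), (R4) and (N) are immediate. A down flip at $g$ multiplies the eigenvalue of $H_f$ by $\varphi_{fg}(z)$, which gives (R2). For $f=g$, both sides of (R3) act on $\pi$ by $P(0)Q(0)\kappa_f(\pi)$ if $m_f(\pi)=-1$, and by zero otherwise.

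It remains to check (R3) for $f\ne g$. Suppose first that $c_{fg}\neq0$, so that $f-g\in\pm\{e_1,e_2,e_1-e_2\}$. Then no multipath has flips of the same direction at $f$ and $g$, because the vacant corner of one square would be an occupied corner of the other. Considering the intermediate multipath, we see that $A_f[P]B_g[Q]$ and $B_g[Q]A_f[P]$ both vanish. Suppose next that $c_{fg}=0$. Then a flip at one square changes no corner of the other, so the flips commute. The sign $\kappa_f$ is unaffected. Exactly one of $\sigma_f,\sigma_g$ is changed by the flip at the other square, so the two operators anticommute.
\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}

\noindent{\bf Step 1 (monomials in $T$ are simple characters).} Each $\tau_k(b_y)$ is a partition function from bottom points to points of the top or right side. For $y\le N$ this is the definition. For $b_y=(N,j)$, we may replace the ending points by $(N,j),\dots,(N,j-k+1)$. Indeed, with either choice the paths pass through the $k$ points of the antidiagonal from $(N-k+1,j)$ to $(N,j-k+1)$, and then fill the remaining triangle in a unique way. For such endpoints, \eqref{eq:dx} shows that the factors $\sS$ and $\sN$ involve only frozen variables. By Lemma \ref{lem:paths}, each $T_{k,y}$ is a character. By Lemma \ref{lem:prod}, so is each monomial $T^\lambda$ with nonnegative exponents.

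Write $T^\lambda$ as a sum of simple characters, and let $\chi$ be one of them. Characters have nonnegative coefficients in $x$. So $0<\chi/T^\lambda\le1$ for all positive $x$, and hence for all positive $T$. By Lemma \ref{lem:laurent}, $\chi/T^\lambda$ is a Laurent polynomial over $\mathbb Z$ in $T$. A Laurent polynomial which is bounded on the positive orthant is constant, since a nonzero vertex of its Newton polytope would give a direction of unbounded growth. The constant is an integer in $(0,1]$. Thus $T^\lambda=\chi$ is a simple character.

\smallskip
\noindent{\bf Step 2 (characters have nonnegative coefficients in $T$).} Let $\chi$ be any character. By Lemma \ref{lem:laurent} we can choose $\lambda\ge0$ so that $\chi T^\lambda$ is a polynomial in $T$. By Lemma \ref{lem:prod} this polynomial is a character, and so it is a nonnegative integer combination of simple characters. By Step 1, its expansion into monomials in $T$ is also an expansion into simple characters. The two expansions agree by Lemma \ref{lem:simple}. Hence the coefficients of $\chi$ in $T$ are nonnegative integers.

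\smallskip
\noindent{\bf Step 3 (comparison with independent paths).} For a permutation $\theta$ of $\II{1,k}$ let
\[
X_\theta=X\big(U,(v_{\theta(1)},\dots,v_{\theta(k)})\big),\qquad Y_\theta=\prod_rX(u_r,v_{\theta(r)}).
\]
These are characters, possibly zero, by Lemmas \ref{lem:paths} and \ref{lem:prod}. They all carry the same factor $\prod_r\sS(u_r)\sN(v_r)$. The LGV lemma, in its form for endpoints in general position, gives
\begin{equation}\label{eq:lgv}
\sum_\theta\sgn(\theta)Y_\theta=\sum_\theta\sgn(\theta)X_\theta.
\end{equation}
A tuple of paths whose weight is squarefree in $d$ is a multipath. So by Lemma \ref{lem:det}, a monomial in $x$ which occurs in $X_{\rm id}$ occurs in no $X_\theta$ or $Y_\theta$ with $\theta\ne{\rm id}$. The same is then true of any simple character occurring in $X_{\rm id}$. By \eqref{eq:lgv} and Lemma \ref{lem:simple}, such a simple character has the same multiplicity in $Y_{\rm id}$ as in $X_{\rm id}$. Therefore $Y_{\rm id}-X_{\rm id}$ is a character.

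By Step 2, both $X_{\rm id}$ and $Y_{\rm id}-X_{\rm id}$ have nonnegative integer coefficients in $T$, or equivalently in $Z$. This is the first assertion of the theorem. By Theorem \ref{thm:bulk}, the coefficient in $Y_{\rm id}$ of a Laurent monomial in $Z$ is the number of tuples in $\prod_r\Omega(u_r,v_r)$ with that weight. For each monomial, select as many of these tuples as its coefficient in $X_{\rm id}$. The selected tuples form a set $\Omega(U,V)$ satisfying \eqref{eq:all}.\qed

\section{Zero-temperature limit}\label{sec:zero}

Let $g:\Lambda\to\mathbb R$, and let $G[U\to V]=\max_\pi\sum_{p\in\pi}g_p$ be the multipath last passage value. Put $d_p=\exp(\beta g_p)$, and write a superscript $0$ for the limit of $\beta^{-1}\log$ of a quantity as $\beta\to\infty$. Then $Z^0$ is the line ensemble of the usual RSK correspondence, and each $\wt^0(\omega)$ is a linear function of $Z^0$. By \eqref{eq:walls}, $\sS^0(u)$ and $\sN^0(v)$ are last passage values of disjoint paths in the ladder. Our formulas involve only finite sums of positive terms, so they pass to the limit.

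\begin{cor}\label{cor:zero}
For every boundary endpoint pair, $G[U\to V]$ is the maximum of $\wt^0$ over the unlinked pairs in $\ua U\to V$. For every endpoint pair,
\[
G[U\to V]=\max_{(\omega_1,\dots,\omega_k)\in\Omega(U,V)}\ \sum_{r=1}^k\Big(\wt^0(\omega_r)-\sS^0(u_r)-\sN^0(v_r)\Big).
\]
In particular, there are pairwise disjoint geodesics from $u_r$ to $v_r$, $r\in\II{1,k}$, if and only if $\Omega(U,V)$ contains a tuple in which each $\omega_r$ maximizes $\wt^0$ on $\Omega(u_r,v_r)$.
\end{cor}

The last assertion holds because both conditions are equivalent to $G[U\to V]=\sum_rG[u_r\to v_r]$. For $k=1$ the corollary gives an explicit variational formula, in terms of the RSK output, for every point-to-point last passage value in the rectangle.

\section{Some remarks}\label{sec:rem}

\subsection{The form of the formulas}
Two features of Theorem \ref{thm:intro} are absent from the bottom-to-top case, and neither can simply be dropped. Example \ref{eg:3} shows that the unlinked condition cannot be omitted or replaced by disjointness. Denominators are needed as well. For $n=N=2$ we have
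\[
D[(2,2)\to(2,2)]=\frac{Z_1(2)}{Z_1(1)+Z_1(3)}.
\]
This is not a Laurent polynomial in $Z$, so it is not a finite sum of weights of configurations in the ladder.

\subsection{An explicit rule in general}
The multiset of weights of the elements of $\Omega(U,V)$ is canonical, since it is given by the multiplicities in Step 2 of the last proof. Our choice of the set itself is not. It remains open to describe a valid choice by a connectivity rule which extends the unlinked condition.

\subsection{Scaling limits}
Under KPZ scaling, the left and bottom sides correspond to negative and positive starting points. Theorem \ref{thm:bdry} thus suggests a formula for the extended Airy sheet of \cite{DZ} with starting points of both signs, in terms of unlinked paths in the Airy line ensemble. We have not taken this limit.

\end{document}
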